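\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{fullpage}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand\bp{\begin{proof}}
\newcommand\ep{\end{proof}}

\newcommand\Dhat{{\hat\Delta}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\Dom{\operatorname{Dom}}
\newcommand\HS{\operatorname{HS}}
\newcommand\Op{\operatorname{Op}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\CF}{{\mathcal F}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\vf}{\varphi}

\begin{document}

\title{A short proof of the quantization theorem\\ for subgroups of the affine group}
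\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G=Q\ltimes V$ be a second countable locally compact group, with $V$ abelian, such that $Q$ has a free conull orbit in $\hat V$. By a theorem of Bieliavsky, Gayral, Neshveyev and Tuset, the following constructions give the same quantum group:
\begin{enumerate}
\item reflection of $G$ across the Galois object $B(L^2(V))$;
\item twisting by the dual $2$-cocycle of the Kohn--Nirenberg quantization;
\item the bicrossed product of two conjugate copies of $Q$ in $Q\ltimes\hat V$.
\end{enumerate}

We give a short proof of this theorem. The cocycle is treated as a function on $\hat V$ with values in the group von Neumann algebra. The twisted coproduct can then be read off on generators, and the Galois object is identified by conjugating with one multiplication operator. No weights, modular conjugations or pentagonal transformations enter the computations.
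\end{abstract}

\maketitle

\section*{Introduction}

The real $ax+b$ group is the basic test case for quantizing a noncompact group in the operator algebraic setting. Baaj and Skandalis quantized it as a bicrossed product~\cite{Sk}, while Stachura found a unitary counterpart of the Jordanian twist~\cite{St}. Bieliavsky, Gayral, Neshveyev and Tuset~\cite{BGNT} showed that the two constructions agree. They did so by proving a theorem about all groups $G=Q\ltimes V$ such that $V$ is abelian and some $\xi_0\in\hat V$ has a free $Q$-orbit of full measure. It consists of three statements~\cite[Theorems~3.12, 3.18 and~4.1]{BGNT}.
\begin{enumerate}
\item[(A)] The Kohn--Nirenberg product on $L^2(G)\cong L^2(V\times\hat V)$ is implemented by a dual unitary $2$-cocycle $\Omega$ on $G$, given by an explicit oscillatory integral.
\item[(B)] The Galois object of $\Omega$ is isomorphic, by an explicit map, to $(B(L^2(V)),\Ad\pi)$, where $\pi$ is the canonical representation of $G$.
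\item[(C)] The quantum group $(W^*(G),\Omega\Dhat(\cdot)\Omega^*)$ is isomorphic to the bicrossed product of the subgroups $Q$ and $\xi_0Q\xi_0^{-1}$ of $Q\ltimes\hat V$.
\end{enumerate}
Our aim is to give a short proof of (A)--(C) under the same hypotheses. In particular, the orbit is not assumed to be open, nor the groups to be Lie or unimodular.

In~\cite{BGNT} the cocycle identity is deduced from associativity of the Kohn--Nirenberg product. This, as well as (B), takes approximation arguments in several auxiliary function spaces. For (C) one finds the modular conjugation of the Galois object, computes from it the multiplicative unitary of the twisted quantum group, and recovers a matched pair from the resulting pentagonal transformation by the method of~\cite{BS}. The theorem was generalized in~\cite{GM} and~\cite{BGNT2}. The second of these papers also shortens part of the argument, by checking directly that the Galois map is unitary. The cocycle is then extracted from the Galois map, and the bicrossed product is again recognized through its multiplicative unitary, with the computations filling two appendices. Cocycles on a wider class of groups have recently been obtained from quantization maps in~\cite{BGNT3}.

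We proceed in the opposite order. Let $\sigma(\xi)$ be the element of $Q$ that moves $\xi_0$ to $\xi_0+\xi$. We define $\Omega$ as the function $\xi\mapsto\lambda_{\sigma(\xi)}^*$, an element of $L^\infty(\hat V)\bar\otimes W^*(G)$ that is evidently unitary. Each of (A)--(C) then comes down to a few lines of computation with this function.

The algebra behind this definition is known. The description of $\Omega$ that we start from is in substance~\cite[Lemma~3.10]{BGNT}. Up to conventions, it is the analogue of the twist that Etingof and Gelaki attached to a bijective $1$-cocycle of a finite group~\cite{EG1}, and they identified the corresponding Galois object with a matrix algebra in~\cite[Section~8]{EG2}. For a more general family of twists of finite groups the cocycle identity is checked directly in~\cite{BGNT4}. For enveloping algebras, twists of the same shape and the resulting bicrossproduct formulas on generators appear in the work of Mudrov~\cite{Mu}. Our contribution is to carry out such computations inside $W^*(G)$, and to supply the two steps, Lemmas~\ref{lem:factor} and~\ref{lem:slice}, that replace the analysis in (A) and~(B).

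\medskip

The paper is arranged as follows. Section~\ref{sec:prelim} fixes the notation. In Section~\ref{sec:Galois} we verify the cocycle identity (Theorem~\ref{thm:cocycle}) and identify the Galois object (Theorem~\ref{thm:Galois}). In Section~\ref{sec:KN} we show that $\Omega$ is the Kohn--Nirenberg cocycle (Theorem~\ref{thm:KN}) and compute the isomorphism of Galois objects (Proposition~\ref{prop:explicit}), which completes (A) and~(B). Section~\ref{sec:bicross} contains the proof of~(C) (Theorem~\ref{thm:bicross}).

No result of~\cite{BGNT} or of its sequels is used. From the theory of quantum groups we need three general facts: De Commer's description of the reflection across the Galois object of a cocycle, the formulas for the coproduct of a bicrossed product, and the existence of the unitary antipode. The other results of~\cite{BGNT}, such as the classification of Galois objects of type~I and the formula for the multiplicative unitary, play no role here and are not reproved.

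\section{Preliminaries}\label{sec:prelim}

All groups are locally compact and second countable, and carry left Haar measures. Scalar products are linear in the first variable. For a group $G$ with modular function $\Delta$, the regular representations on $L^2(G)$ are
$$
(\lambda_g\zeta)(h)=\zeta(g^{-1}h),\qquad(\rho_g\zeta)(h)=\Delta(g)^{1/2}\zeta(hg).
$$
The algebra $W^*(G)=\lambda(G)''$ has the coproduct $\Dhat(\lambda_g)=\lambda_g\otimes\lambda_g$. Its predual is the Fourier algebra $A(G)$, and we use one letter for a functional and for its function: $f(g)=f(\lambda_g)$.

If $x$ is a bounded weakly measurable function from a measure space $Y$ to a von Neumann algebra $M$ with separable predual, we write $[y\mapsto x(y)]$ for the corresponding element of $L^\infty(Y)\bar\otimes M$. Products, adjoints and normal maps applied to the second leg are computed pointwise. In this notation the multiplicative unitary $(\hat W\zeta)(g,h)=\zeta(hg,h)$ is
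\begin{equation}\label{eq:W}
\hat W=[g\mapsto\lambda_g^*]_{21}\in W^*(G)\bar\otimes L^\infty(G).
\end{equation}

A \emph{dual unitary $2$-cocycle} on $G$ is a unitary $\Omega\in W^*(G)\bar\otimes W^*(G)$ satisfying
$$
\Omega_{12}(\Dhat\otimes\iota)(\Omega)=\Omega_{23}(\iota\otimes\Dhat)(\Omega).
$$
For $x\in W^*(G)$ and $f,f_1,f_2\in A(G)$ put
$$
\Dhat_\Omega(x):=\Omega\Dhat(x)\Omega^*,\qquad f_1\star_\Omega f_2:=(f_1\otimes f_2)\big(\Dhat(\cdot)\Omega^*\big),\qquad\pi_\Omega(f):=(f\otimes\iota)(\hat W\Omega^*).
$$
Let $W^*(\hat G;\Omega)\subset B(L^2(G))$ be the von Neumann algebra generated by the operators $\pi_\Omega(f)$.

A \emph{$G$-Galois object} is a von Neumann algebra with an ergodic integrable action of $G$ whose Galois map is unitary. De Commer~\cite{DC} associates with it a locally compact quantum group, the \emph{reflection} of $G$ across the Galois object. We only need that these notions are invariant under equivariant isomorphisms, together with the following result.

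\begin{theorem}[{\cite[Section~5]{DC}}]\label{thm:DC}
Let $\Omega$ be a dual unitary $2$-cocycle on $G$. Then $W^*(\hat G;\Omega)$, with the action $\Ad\rho$, is a $G$-Galois object. The pair $(W^*(G),\Dhat_\Omega)$ is a locally compact quantum group, and it is the group von Neumann algebra of the reflection of $G$ across this Galois object.
\end{theorem}

For an abelian group $V$, written additively, we denote the value of $\xi\in\hat V$ at $v\in V$ by $e^{i\langle\xi,v\rangle}$. The measure on $\hat V$ is the one for which the Fourier transform
$$
\hat\vf(\xi)=(\CF\vf)(\xi):=\int_Ve^{-i\langle\xi,v\rangle}\vf(v)\,dv
$$
is unitary.

\section{The dual cocycle and its Galois object}\label{sec:Galois}

\subsection{The dual orbit condition}

Let a group $Q$ act continuously by automorphisms on an abelian group $V$, and let $|q|$ be the factor by which $q$ scales the Haar measure of $V$. From now on $G=Q\ltimes V$, with the product $(q,v)(q',v')=(qq',v+qv')$. We regard $Q$ and $V$ as subgroups of $G$, so that $\lambda_{(q,v)}=\lambda_v\lambda_q$. The Haar measure and the modular function of $G$ are
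$$
d(q,v)=|q|^{-1}dq\,dv,\qquad\Delta(q,v)=\Delta(q)=|q|^{-1}\Delta_Q(q).
$$
The dual action is defined by $e^{i\langle q^\flat\xi,v\rangle}=e^{i\langle\xi,q^{-1}v\rangle}$, and the \emph{canonical representation} of $G$ on $L^2(V)$ by
$$
(\pi(q,v)\vf)(w):=|q|^{-1/2}\vf(q^{-1}(w-v)).
$$
The following hypothesis, the dual orbit condition of~\cite{BGNT}, is in force throughout.

\begin{assumption}\label{ass}
For some $\xi_0\in\hat V$, the orbit map $\phi\colon Q\to\hat V$, $\phi(q):=q^\flat\xi_0$, is a measure class isomorphism.
\end{assumption}

Then $\phi$ is injective, since a nontrivial stabilizer would prevent it from being injective on any conull set. The pull-back $m$ of $d\xi$ under $\phi$ is equivalent to $dq$ and satisfies $m(aE)=|a|^{-1}m(E)$, so $|q|\,dm(q)$ is a Haar measure. We take it to be $dq$. Thus,
\begin{equation}\label{eq:measure}
\int_QF(\phi(q))\,\frac{dq}{|q|}=\int_{\hat V}F(\xi)\,d\xi\qquad(F\in L^1(\hat V)).
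\end{equation}

On the conull set $D:=\phi(Q)-\xi_0$ define $\sigma(\xi):=\phi^{-1}(\xi_0+\xi)$. This is a Borel bijection $D\to Q$ preserving the measure class, and it is characterized by
\begin{equation}\label{eq:sigma}
\sigma(\xi)^\flat\xi_0=\xi_0+\xi.
\end{equation}
Applying $\sigma(\xi_1)\sigma(\xi_2)$ to $\xi_0$, we see that
\begin{equation}\label{eq:circ}
\sigma(\xi_1)\sigma(\xi_2)=\sigma(\xi_1\circ\xi_2),\quad\text{where}\quad\xi_1\circ\xi_2:=\xi_1+\sigma(\xi_1)^\flat\xi_2.
\end{equation}

For $f\in L^2(G)$, let $\hat f(q,\xi)$ be the Fourier transform of $f(q,v)$ in $v$. This transform turns $\lambda_v$ into multiplication by $e^{-i\langle\xi,v\rangle}$. We use it to identify $\lambda(V)''$ with $L^\infty(\hat V)$, so that
$$
L^\infty(\hat V)\subset W^*(G),\qquad\lambda_v=e^{-i\langle\cdot,v\rangle}.
$$
For $F\in L^\infty(\hat V)$ and $q\in Q$ we then have
\begin{equation}\label{eq:rules}
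\lambda_q^*F\lambda_q=F(q^\flat\,\cdot),\qquad\Dhat(F)=[(\xi_1,\xi_2)\mapsto F(\xi_1+\xi_2)].
\end{equation}
Indeed, both identities hold for $F=\lambda_v$, and all four expressions are normal in $F$.

We will also use the coordinates $q\cdot w:=(q,0)(1,w)=(q,qw)$ on $G$. In these coordinates the Haar measure is $dq\,dw$, and we write accordingly
\begin{equation}\label{eq:tensor}
L^2(G)=L^2(Q)\otimes L^2(V).
\end{equation}
Now $\lambda_a$ acts for $a\in Q$ as $\lambda^Q_a\otimes1$, where $\lambda^Q$ is the regular representation of $Q$, while $\lambda_v$ translates $w$ by $q^{-1}v$. After the Fourier transform in $w$, an element $F\in L^\infty(\hat V)$ therefore acts as multiplication by $F(q^\flat\xi)$. This is the standard representation of a crossed product:
\begin{equation}\label{eq:crossed}
W^*(G)\cong Q\ltimes L^\infty(\hat V).
\end{equation}
Moreover, $L^\infty(\hat V)$ commutes with $L^\infty(Q)\otimes1$, and $W^*(Q)\cap L^\infty(Q)'=\C1$. Hence
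\begin{equation}\label{eq:intersection}
L^\infty(\hat V)\cap\lambda(Q)''=\C1.
\end{equation}

\subsection{The cocycle identity}

Consider the unitary
\begin{equation}\label{eq:Omega}
\Omega:=[\xi\mapsto\lambda_{\sigma(\xi)}^*]\in L^\infty(\hat V)\bar\otimes\lambda(Q)''\subset W^*(G)\bar\otimes W^*(G).
\end{equation}

\begin{lemma}\label{lem:coproduct}
For $F\in L^\infty(\hat V)$ and $a\in Q$, the map $\Dhat_\Omega=\Omega\Dhat(\cdot)\Omega^*$ satisfies
$$
\Dhat_\Omega(F)=[(\xi_1,\xi_2)\mapsto F(\xi_1\circ\xi_2)],\qquad
\Dhat_\Omega(\lambda_a)=(\lambda_a\otimes1)\,[\xi\mapsto\lambda_{\sigma(a^\flat\xi)^{-1}a\sigma(\xi)}].
$$
\end{lemma}

\bp
By~\eqref{eq:rules}, $\Dhat(F)$ is the function $\xi_1\mapsto F(\xi_1+\cdot)$ with values in $L^\infty(\hat V)$, and
$$
\lambda_{\sigma(\xi_1)}^*F(\xi_1+\cdot)\lambda_{\sigma(\xi_1)}=F(\xi_1+\sigma(\xi_1)^\flat\,\cdot).
$$
This is the first formula. Again by~\eqref{eq:rules}, $\Omega(\lambda_a\otimes1)=(\lambda_a\otimes1)[\xi\mapsto\lambda_{\sigma(a^\flat\xi)}^*]$. Multiplying on the right by $(1\otimes\lambda_a)\Omega^*$ gives the second one.
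\ep

\begin{theorem}\label{thm:cocycle}
The unitary $\Omega$ is a dual $2$-cocycle on $G$.
\end{theorem}

\bp
By Lemma~\ref{lem:coproduct} and~\eqref{eq:circ},
$$
(\Dhat_\Omega\otimes\iota)(\Omega)=[(\xi_1,\xi_2)\mapsto\lambda_{\sigma(\xi_1\circ\xi_2)}^*]=[(\xi_1,\xi_2)\mapsto\lambda_{\sigma(\xi_2)}^*\lambda_{\sigma(\xi_1)}^*]=\Omega_{23}\Omega_{13}.
$$
As $(\iota\otimes\Dhat)(\Omega)=\Omega_{13}\Omega_{12}$, it follows that
$\Omega_{12}(\Dhat\otimes\iota)(\Omega)=\Omega_{23}\Omega_{13}\Omega_{12}=\Omega_{23}(\iota\otimes\Dhat)(\Omega)$.
\ep

\begin{example}
For the real $ax+b$ group we have $Q=\R^*$, $\hat V=\R$ and $q^\flat\xi=\xi/q$. With $\xi_0=-1$ we get $\sigma(\xi)=(1-\xi)^{-1}$, so $\Omega=[\xi\mapsto\lambda_{(1-\xi,0)}]$. The cocycle identity amounts to $1-\xi_1\circ\xi_2=(1-\xi_1)(1-\xi_2)$.
\end{example}

\subsection{The Galois object}

For $\xi\in\hat V$, let $e_\xi$ be the operator of multiplication by the function $(q,v)\mapsto e^{i\langle\xi,v\rangle}$ on $L^2(G)$. Then $\lambda_ae_\xi\lambda_a^*=e_{a^\flat\xi}$ for $a\in Q$. Put
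$$
U:=e_{\xi_0},\qquad X:=[(q,v)\mapsto\lambda_q^*]_{21}\in\lambda(Q)''\bar\otimes L^\infty(G).
$$

\begin{lemma}\label{lem:factor}
We have $(1\otimes U)\,\hat W\Omega^*\,(1\otimes U^*)=X\Omega^*$.
\end{lemma}

\bp
Since $\lambda_{(q,v)}^*=\lambda_q^*\lambda_v^*$ and $\lambda_v^*=e^{i\langle\cdot,v\rangle}$, formula~\eqref{eq:W} reads $\hat W=X\,[\xi\mapsto e_\xi]$. Hence $\hat W\Omega^*=X\,[\xi\mapsto e_\xi\lambda_{\sigma(\xi)}]$. The operator $1\otimes U$ commutes with $X$, and by~\eqref{eq:sigma}
$$
Ue_\xi\lambda_{\sigma(\xi)}U^*=e_{\xi_0+\xi}\,e^*_{\sigma(\xi)^\flat\xi_0}\,\lambda_{\sigma(\xi)}=\lambda_{\sigma(\xi)}.\qedhere
$$
\ep

\begin{lemma}\label{lem:algebra}
In the decomposition~\eqref{eq:tensor}, $U\,W^*(\hat G;\Omega)\,U^*=B(L^2(Q))\otimes1$.
\end{lemma}

\bp
By Lemma~\ref{lem:factor}, the algebra $\N$ on the left is generated by the operators $(f\otimes\iota)(X\Omega^*)$, $f\in A(G)$. The second leg of $X$ lies in $L^\infty(Q)\otimes1$ and that of $\Omega$ lies in $W^*(Q)\otimes1$. Therefore $\N\subset B(L^2(Q))\otimes1$.

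Conversely, let $y\in\N'$. Then $1\otimes y$ commutes with $X\Omega^*$, that is,
$$
X^*(1\otimes y)X=\Omega^*(1\otimes y)\Omega=[\xi\mapsto\lambda_{\sigma(\xi)}y\lambda_{\sigma(\xi)}^*].
$$
Apply $\iota\otimes\omega$ for $\omega\in B(L^2(G))_*$. On the left we get an element of $\lambda(Q)''$ and on the right an element of $L^\infty(\hat V)$, so by~\eqref{eq:intersection} the result is a scalar. Thus the continuous function $q\mapsto\omega(\lambda_qy\lambda_q^*)$ is constant almost everywhere, hence constant. This means that $y$ commutes with $W^*(Q)\otimes1$.

It follows that $1\otimes y$ commutes with $\Omega$, and therefore with $X$. The slices $(f\otimes\iota)(X)$ are the continuous functions $q\mapsto f(q^{-1})$, which separate the points of $Q$ and so generate $L^\infty(Q)\otimes1$. Hence $y$ commutes with this algebra too. Since $W^*(Q)$ and $L^\infty(Q)$ generate $B(L^2(Q))$, we get $\N'\subset(B(L^2(Q))\otimes1)'$.
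\ep

By~\eqref{eq:measure}, the formula
\begin{equation}\label{eq:S}
(S\vf)(q^{-1}):=\Delta(q)^{1/2}\hat\vf(\phi(q))
\end{equation}
defines a unitary $S\colon L^2(V)\to L^2(Q)$. Lemma~\ref{lem:algebra} then gives an isomorphism
$$
\Theta\colon W^*(\hat G;\Omega)\to B(L^2(V)),\qquad UxU^*=S\Theta(x)S^*\otimes1.
$$

\begin{theorem}\label{thm:Galois}
The isomorphism $\Theta$ intertwines $\Ad\rho$ with $\Ad\pi$. Consequently, the pair $(B(L^2(V)),\Ad\pi)$ is a $G$-Galois object, isomorphic to the one defined by $\Omega$.
\end{theorem}

\bp
For $g=(a,v)$ we have $(q\cdot w)g=qa\cdot a^{-1}(w+v)$, while $U$ is multiplication by $q\cdot w\mapsto e^{i\langle\xi_0,qw\rangle}$. Hence
$$
(U\rho_gU^*\zeta)(q\cdot w)=\Delta(a)^{1/2}e^{-i\langle\xi_0,qv\rangle}\,\zeta\big(qa\cdot a^{-1}(w+v)\big).
$$
In other words, $U\rho_gU^*=\pi_1(g)\otimes\pi_2(g)$ for the unitaries
$$
(\pi_1(g)\psi)(q)=\Delta_Q(a)^{1/2}e^{-i\langle\xi_0,qv\rangle}\psi(qa),\qquad(\pi_2(g)\vf)(w)=|a|^{-1/2}\vf(a^{-1}(w+v)).
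$$
It remains to see that $S\pi(g)=\pi_1(g)S$. We have
\begin{equation}\label{eq:pi-Fourier}
(\CF\pi(g)\vf)(\xi)=|a|^{1/2}e^{-i\langle\xi,v\rangle}\hat\vf({a^{-1}}^\flat\xi),
\end{equation}
and therefore
$$
(S\pi(g)\vf)(q)=\Delta(q)^{-1/2}|a|^{1/2}e^{-i\langle\xi_0,qv\rangle}\hat\vf\big(\phi((qa)^{-1})\big)=(\pi_1(g)S\vf)(q).
$$
The last assertion now follows from Theorems~\ref{thm:DC} and~\ref{thm:cocycle}.
\ep

\section{The Kohn--Nirenberg product}\label{sec:KN}

\subsection{The quantization map}

In the ordering adopted in~\cite{BGNT}, the Kohn--Nirenberg quantization of a symbol $b$ on $V\times\hat V$ is the operator taking $\vf$ to the function
$$
v'\mapsto\int_{\hat V}\int_Ve^{i\langle\xi,v'-v\rangle}b(v,\xi)\vf(v)\,dv\,d\xi.
$$
For $f\in L^2(G)$, denote by $\Op(f)$ the quantization of the symbol $b(v,\phi(q)):=f(q,v)$. The outer integral is an inverse Fourier transform, so this means that for $\vf\in L^2(V)$ and a.e.~$q$,
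\begin{equation}\label{eq:Op}
(\CF\Op(f)\vf)(\phi(q))=\int_Ve^{-i\langle\phi(q),v\rangle}f(q,v)\vf(v)\,dv=\int_{\hat V}\hat f(q,\xi)\,\hat\vf(\phi(q)-\xi)\,d\xi.
\end{equation}
The second equality is Plancherel's theorem. By the first one, $\CF\Op(f)$ has the kernel $(\phi(q),v)\mapsto e^{-i\langle\phi(q),v\rangle}f(q,v)$. In view of~\eqref{eq:measure}, the map $\Op\colon L^2(G)\to\HS(L^2(V))$ is thus unitary. An affine change of the variable $v$, together with~\eqref{eq:pi-Fourier}, shows that it is equivariant: $\Op(\lambda_gf)\pi(g)=\pi(g)\Op(f)$. The \emph{Kohn--Nirenberg product} on $L^2(G)$ is defined by
$$
\Op(f_1\star f_2)=\Op(f_1)\Op(f_2).
$$

Put
$$
r(q,\xi):=\phi^{-1}(\phi(q)+\xi)=q\,\sigma({q^{-1}}^\flat\xi).
$$
By the second expression in~\eqref{eq:Op}, the operator $\CF\Op(f_1)\CF^*$ has the kernel $(\phi(q),\xi')\mapsto\hat f_1(q,\phi(q)-\xi')$. Compose it with the kernel of $\CF\Op(f_2)$ and substitute $\xi'=\phi(q)-\xi$. Both kernels are square-integrable, so for all $f_1,f_2\in L^2(G)$ we obtain
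\begin{equation}\label{eq:star}
(f_1\star f_2)(q,v)=\int_{\hat V}\hat f_1(q,\xi)\,e^{i\langle\xi,v\rangle}f_2\big(r(q,-\xi),v\big)\,d\xi\quad\text{for a.e.}\ (q,v).
\end{equation}

\subsection{Comparison with the dual cocycle}

The link between $\Op$ and $\Omega$ is provided by the following observation.

\begin{lemma}\label{lem:slice}
Let $f\in A(G)\cap L^2(G)$. Then for a.e.~$q\in Q$ we have $\hat f(q,\cdot)\in L^1(\hat V)$ and
$$
f(F\lambda_q)=\int_{\hat V}\hat f(q,\xi)F(-\xi)\,d\xi\quad\text{for all}\ \ F\in L^\infty(\hat V).
$$
\end{lemma}

\bp
Fix $q$ such that $f(q,\cdot)\in L^2(V)$. The functional $F\mapsto f(F\lambda_q)$ is normal, so it has the form $\int k(\xi)F(-\xi)\,d\xi$ with $k\in L^1(\hat V)$. For $F=\lambda_v$ this gives $f(q,v)=\int k(\xi)e^{i\langle\xi,v\rangle}d\xi$. Hence, for every $h\in C_c(\hat V)$, the $L^2$-functions $h*k$ and $h*\hat f(q,\cdot)$ have the same inverse Fourier transform. They are therefore equal, and so $k=\hat f(q,\cdot)$.
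\ep

\begin{theorem}\label{thm:KN}
The dual unitary $2$-cocycle $\Omega$ has the following properties:
\begin{enumerate}
\item[(i)] $f_1\star_\Omega f_2=f_1\star f_2$ for all $f_1,f_2\in A(G)\cap L^2(G)$;
\item[(ii)] as a sesquilinear form on $C_c(G\times G)$,
$$
\Omega=\int_Ge^{-i\langle q^\flat\xi_0-\xi_0,v\rangle}\,\lambda_v^*\otimes\lambda_q^*\;d(q,v).
$$
\end{enumerate}
\end{theorem}

The integral in (ii) is the one by which the cocycle is defined in~\cite{BGNT}.

\bp
(i) For $g=(q,v)$, by~\eqref{eq:rules} we have
$$
(\iota\otimes f_2)\big((\lambda_g\otimes\lambda_g)\Omega^*\big)=\lambda_v\lambda_q\,[\xi\mapsto f_2(q\sigma(\xi),v)]=F\lambda_q,
$$
where $F(\xi)=e^{-i\langle\xi,v\rangle}f_2(r(q,\xi),v)$. So $(f_1\star_\Omega f_2)(q,v)=f_1(F\lambda_q)$, and by Lemma~\ref{lem:slice} this is the right hand side of~\eqref{eq:star}.

\smallskip

(ii) View $\zeta,\zeta'\in C_c(G\times G)$ as functions of the coordinate $v_1$ of the first variable $(q_1,v_1)$, with values in $L^2(Q,|q_1|^{-1}dq_1)\otimes L^2(G)$. Let $\hat\zeta,\hat\zeta'$ be their Fourier transforms. Since $\lambda_v^*\otimes1$ replaces $v_1$ by $v+v_1$, Fubini's theorem gives, for all $\xi$ and $q$,
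$$
\int_Ve^{-i\langle\xi,v\rangle}\big((\lambda_v^*\otimes\lambda_q^*)\zeta,\zeta'\big)\,dv=\big((1\otimes\lambda_q^*)\hat\zeta(\xi),\hat\zeta'(\xi)\big).
$$
The integrand on the left is continuous and compactly supported in $(q,v)$. Take $\xi=\phi(q)-\xi_0$, so that $q=\sigma(\xi)$, and integrate against $|q|^{-1}dq$. By~\eqref{eq:measure} the right hand side becomes
$$
\int_{\hat V}\big((1\otimes\lambda_{\sigma(\xi)}^*)\hat\zeta(\xi),\hat\zeta'(\xi)\big)\,d\xi=(\Omega\zeta,\zeta').\qedhere
$$
\ep

The same lemma expresses $\Theta$ through the quantization map. Let $T$ be the positive self-adjoint operator on $L^2(G)$ given, on its maximal domain, by
$$
\widehat{Tf}(q,\xi)=\Delta\big(\sigma(-{q^{-1}}^\flat\xi)\big)^{1/2}\hat f(q,\xi).
$$
It is denoted by $T_{-1/2}$ in~\cite{BGNT}, where the next formula is obtained on a subspace of $A(G)\cap\Dom T$.

\begin{proposition}\label{prop:explicit}
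For all $f\in A(G)\cap\Dom T$ we have $\Theta(\pi_\Omega(f))=\Op(Tf)$.
\end{proposition}

\bp
Put $x=\Theta(\pi_\Omega(f))$. Regard $X\Omega^*$ as an operator on $L^2(G)\otimes L^2(Q)$. Then $SxS^*=(f\otimes\iota)(X\Omega^*)$ by Lemma~\ref{lem:factor}. Take $\vf\in L^2(V)$ such that $\psi:=S\vf$ lies in $C_c(Q)$. For $\zeta\in L^2(G)$, the vector $X\Omega^*(\zeta\otimes\psi)$ is the $L^2(G)$-valued function on $Q$ whose value at $q^{-1}$ is
$$
\lambda_q\,[\xi\mapsto\psi(\sigma(\xi)^{-1}q^{-1})]\,\zeta=[\xi\mapsto\psi(r(q,\xi)^{-1})]\,\lambda_q\zeta.
$$
Since $f$ is a matrix coefficient of $\lambda$, Lemma~\ref{lem:slice} now gives
$$
(Sx\vf)(q^{-1})=\int_{\hat V}\hat f(q,\xi)\,(S\vf)\big(r(q,-\xi)^{-1}\big)\,d\xi\quad\text{for a.e.}\ q.
$$
By~\eqref{eq:S}, this says that
$$
(\CF x\vf)(\phi(q))=\int_{\hat V}\Delta\big(q^{-1}r(q,-\xi)\big)^{1/2}\hat f(q,\xi)\,\hat\vf(\phi(q)-\xi)\,d\xi.
$$
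As $q^{-1}r(q,-\xi)=\sigma(-{q^{-1}}^\flat\xi)$, comparison with~\eqref{eq:Op} yields $x\vf=\Op(Tf)\vf$. Such vectors $\vf$ are dense, and both operators are bounded.
\ep

\section{The bicrossed product}\label{sec:bicross}

Closed subgroups $G_1,G_2$ of a group $H$ form a \emph{matched pair} if they intersect trivially and $G_1G_2$ is conull in $H$. For $g\in G_1$ and a.e.~$s\in G_2$ there is then a unique factorization
$$
gs=(g\triangleright s)(g\triangleleft s),\qquad g\triangleright s\in G_2,\quad g\triangleleft s\in G_1,
$$
and $\triangleright$ is a nonsingular action of $G_1$ on $G_2$. The crossed product $M:=G_1\ltimes L^\infty(G_2)$ is generated on $L^2(G_1\times G_2)$ by the unitaries $u_g:=\lambda_g\otimes1$ and by a copy of $L^\infty(G_2)$, in which $F$ acts as multiplication by $F(g\triangleright s)$. The \emph{bicrossed product} is the locally compact quantum group $(M,\delta)$ whose coproduct is determined by
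\begin{equation}\label{eq:delta}
\delta(F)=[(s,t)\mapsto F(st)],\qquad\delta(u_g)=(u_g\otimes1)\,[s\mapsto u_{g\triangleleft s}]
\end{equation}
for $F\in L^\infty(G_2)$ and (almost) all $g\in G_1$. See~\cite[Definition~3.3]{BSV} and the formulas for the generators that follow it; the indices $1$ and $2$ are interchanged there.

The paper~\cite{BGNT} follows the convention of~\cite{VV}. After the substitution $s\mapsto s^{-1}$ in $G_2$, that convention gives $(M,\delta^{\mathrm{op}})$, as explained in~\cite[Section~3]{BSV}. The difference is immaterial.

\begin{lemma}\label{lem:op}
The quantum groups $(M,\delta)$ and $(M,\delta^{\mathrm{op}})$ are isomorphic.
\end{lemma}

\bp
Let $J$ be complex conjugation on $L^2(G_1\times G_2)$. Then $\tau(x):=Jx^*J$ is a $*$-anti-automorphism of $M$ with $\tau(F)=F$ and $\tau(u_g)=u_g^*$. By~\eqref{eq:delta}, $\delta(u_g)$ acts by a change of variables, so it commutes with $J\otimes J$. Hence $\delta\tau=(\tau\otimes\tau)\delta$ on the generators, and so on $M$. The unitary antipode $R$ is a $*$-anti-automorphism with $\delta R=(R\otimes R)\delta^{\mathrm{op}}$, see~\cite{KV}. Therefore $\tau R$ is the required isomorphism.
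\ep

\begin{theorem}\label{thm:bicross}
The subgroups $G_1=Q$ and $G_2=\xi_0Q\xi_0^{-1}$ of $Q\ltimes\hat V$ form a matched pair, and $(W^*(G),\Dhat_\Omega)$ is isomorphic to their bicrossed product.
\end{theorem}

\bp
We have $\xi_0q\xi_0^{-1}=(1,\xi_0)(q,0)(1,-\xi_0)=(q,\xi_0-q^\flat\xi_0)$. So $G_2$ consists of the elements
$$
s(\xi):=(\sigma(\xi),-\xi),\qquad\xi\in D.
$$
It meets $Q$ only in $s(0)=(1,0)$. The set $G_2G_1=Q\times(-D)$ is conull, and hence so is its inverse $G_1G_2$. Thus we have a matched pair.

For $\xi_1,\xi_2\in D$, and for $a\in Q$ and $\xi\in D$ with $a^\flat\xi\in D$, multiplication in $Q\ltimes\hat V$ gives
$$
s(\xi_1)s(\xi_2)=s(\xi_1\circ\xi_2),\qquad a\,s(\xi)=(a\sigma(\xi),-a^\flat\xi)=s(a^\flat\xi)\,\big(\sigma(a^\flat\xi)^{-1}a\sigma(\xi),0\big).
$$
Identify $G_2$ with $\hat V$ by the measure class isomorphism $s$. Then the product of $G_2$ is $\circ$, and
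$$
a\triangleright\xi=a^\flat\xi,\qquad a\triangleleft\xi=\sigma(a^\flat\xi)^{-1}a\sigma(\xi).
$$
By~\eqref{eq:crossed} there is thus an isomorphism $M\cong W^*(G)$ that is the identity on $L^\infty(\hat V)$ and sends $u_a$ to $\lambda_a$. It turns~\eqref{eq:delta} into the two formulas of Lemma~\ref{lem:coproduct}, so it carries $\delta$ to $\Dhat_\Omega$.
\ep

Combining Theorems~\ref{thm:DC}, \ref{thm:Galois}, \ref{thm:KN} and~\ref{thm:bicross}, we arrive at the main theorem of~\cite{BGNT}.

\begin{corollary}
Let $G=Q\ltimes V$ satisfy Assumption~\ref{ass}. Then the following locally compact quantum groups are isomorphic:
\begin{enumerate}
\item the group von Neumann algebra, with its coproduct, of the reflection of $G$ across the Galois object $(B(L^2(V)),\Ad\pi)$;
\item the twist $(W^*(G),\Omega\Dhat(\cdot)\Omega^*)$ by the Kohn--Nirenberg cocycle $\Omega$;
\item the bicrossed product of the matched pair $(Q,\xi_0Q\xi_0^{-1})$ in $Q\ltimes\hat V$.
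\end{enumerate}
\end{corollary}

\end{document}
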